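\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Exp}{Exp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Finite Determinacy and Tjurina Numbers in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

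\begin{abstract}
We show that, over any field, a formal map germ with finite Tjurina
number $\tau$ is determined up to contact equivalence by its
$(\tau+1)$-jet. This covers all isolated hypersurface and complete
intersection singularities. The bound is sharp. It was known in
characteristic zero and in large characteristic, and in general it
replaces the bound $2\tau-\ord+2$ of Boubakri, Greuel, Markwig and Pham.
For right equivalence in characteristic $p$, where the classical bound
$\mu+1$ is false, we obtain the sharp bound
$\max\{\mu+1,\lfloor p\mu/(p-1)\rfloor\}$. We also give a sharp version
of Greuel and Pham's Mather--Yau theorem in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The classification of singularities starts from the finite determinacy
theorems of Mather~\cite{Ma} and Tougeron~\cite{To}. In their most
familiar form they say that a complex power series $f$ with Tjurina
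number $\tau$ and Milnor number $\mu$ is contact $(\tau+1)$-determined
and right $(\mu+1)$-determined, cf.~\cite[Section I.2.2]{GLS}. The
classical proofs integrate vector fields, which is not possible in
characteristic $p>0$.

Greuel and Kr\"oning~\cite{GK} showed that $f$ is contact
$2\tau$-determined in every characteristic. Boubakri, Greuel and
Markwig~\cite{BGM} obtained the bounds $2\tau-\ord(f)+2$ and
$2\mu-\ord(f)+2$, and Greuel and Pham~\cite{GP19} extended the first of
them to complete intersections. Kerner~\cite{Ke} recovered the classical
bounds when $p$ is large compared with $\tau$, resp.\ $\mu$. An account
of these results is given in the recent survey~\cite{Gr}. For the
qualitative problem of deciding which germs are finitely determined at
all, see Svoray~\cite{Sv}.

In small characteristic the bound $\mu+1$ fails already in one variable,
cf.~\cite{Ng}. For contact equivalence, an example in~\cite{BGM} shows
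that the infinitesimal criterion from which one deduces the bound
$\tau+1$ is false. This left open whether the bound $\tau+1$ itself
remains true.

We prove in Section~\ref{sect:tau} that it does, over every field and
for any number of equations. The reason is that the factor $2$ can
matter only if the Hilbert function of the Tjurina module ends in a
string of $1$'s. Such a string singles out a smooth curve, and the
vector field that has to be integrated is almost tangent to this curve.
The necessary notation and an implicit function theorem are collected in
Section~\ref{sect:facts}. In Section~\ref{sect:p} we prove a bound
depending on $p$ that has the bounds of~\cite{BGM} and~\cite{Ke} as its
two extreme cases, and we deduce the correct replacement for $\mu+1$.
In Section~\ref{sect:MY} we use it to sharpen the Mather--Yau theorem
of~\cite{GP17}.

\section{Notation and basic facts}\label{sect:facts}

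Let $K$ be an arbitrary field, let $P=K[[x_1,\dots,x_n]]$ with maximal
ideal $\m$, and let $F=P^c$ with basis $e_1,\dots,e_c$. The components of
$v\in F$ are written $v_1,\dots,v_c$, and $\ord(v)$ is the largest $d$
with $v\in\m^dF$. A \textbf{map germ} is an element $f\in\m F$.

\begin{definition}
A \textbf{contact transformation} is a map $F\to F$,
$v\mapsto S\cdot\varphi(v)$, with $\varphi\in\mathrm{Aut}_K(P)$ and
$S\in\mathrm{GL}_c(P)$. It is a \textbf{right transformation} if $S=1$.
Two germs are \textbf{contact} (resp.\ \textbf{right})
\textbf{equivalent} if such a transformation takes one to the other.
A germ $f$ is contact (resp.\ right) \textbf{$d$-determined} if it is
equivalent in this sense to every element of $f+\m^{d+1}F$.
\end{definition}

Put $\Der=\bigoplus_lP\,\partial/\partial x_l$ and $\Mat=\Mat_c(P)$. Let
$\g=\Der\oplus\Mat$ be the module of operators $L=\xi+U$ on $F$, where
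$\xi$ acts componentwise. It is closed under commutators, and
$L(av)=\xi(a)v+aL(v)$ for $a\in P$. Neither $\g$ nor the group of contact
transformations depends on the coordinates of $P$ or on the basis of $F$.

\begin{definition}
The \textbf{Tjurina module} of $f$ is $M=F/T$, where
$$ T=\g f=(f_1,\dots,f_c)F+\sum_lP\,\frac{\partial f}{\partial x_l}, $$
and $\tau(f)=\dim_KM$ is the \textbf{Tjurina number}. If $c=1$, then
$j(f)$ denotes the ideal of partial derivatives of $f$, and
$\mu(f)=\dim_KP/j(f)$ is the \textbf{Milnor number}.
\end{definition}

Suppose that $\tau(f)<\infty$. With $H(i)=\dim_K\m^iM/\m^{i+1}M$ we set
$$ \ell(f)=\#\{i\geq0\mid H(i)\geq1\},\qquad
   s(f)=\#\{i\geq0\mid H(i)\geq2\}. $$
Thus $\ell(f)$ is the least $\ell$ with $\m^\ell F\subseteq T$, and
\begin{equation}\label{eq:ls}
\ell(f)+s(f)=\sum_i\min\{H(i),2\}\leq\tau(f).
\end{equation}

We need a variant of Tougeron's implicit function theorem~\cite{To}. Let
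$\h\subseteq\m^2\g$ be a submodule. As $\xi+U$ runs through $\h$, the
elements $\xi(x_l)$ form an ideal $\fx_l$, and the entries $U_{ij}$ form
an ideal $\fu_{ij}$. Write $\fx^\beta=\prod_l\fx_l^{\beta_l}$, and define
the Hasse derivatives $D^\beta$ by
$a(x+z)=\sum_\beta D^\beta a(x)\,z^\beta$. Put
$$ Q_i=\sum_{|\beta|\geq2}\fx^\beta D^\beta f_i
   +\sum_j\sum_{|\beta|\geq1}\fu_{ij}\,\fx^\beta D^\beta f_j,
   \qquad Q(\h)=\bigoplus_iQ_ie_i. $$

\begin{lemma}\label{lem:ift}
If $Q(\h)\subseteq\m\h f$, then $f$ is contact equivalent to $f+h$ for
every $h\in\h f$.
\end{lemma}

\begin{proof}
For $L=\xi+U\in\h$ let $E(L)=(1+U)f(x+\xi(x))-f-Lf$. Submodules of $F$
are closed, so the Taylor expansion gives
$$ E(L+L')-E(L)\in\m^\nu Q(\h)\subseteq\m^{\nu+1}\h f
   \qquad\text{for }L\in\h,\ L'\in\m^\nu\h. $$
Start with $L_0=0$. If $h-L_\nu f-E(L_\nu)=L'f$ with $L'\in\m^\nu\h$,
put $L_{\nu+1}=L_\nu+L'$. Then
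$h-L_{\nu+1}f-E(L_{\nu+1})=E(L_\nu)-E(L_{\nu+1})\in\m^{\nu+1}\h f$, and
we can continue. The limit $\xi+U$ of the $L_\nu$ lies in $\m^2\g$ and
satisfies $(1+U)f(x+\xi(x))=f+h$.
\end{proof}

\section{The bound in terms of tau}\label{sect:tau}

By~\cite{BGM} and~\cite{GP19}, a germ with $\tau=\tau(f)<\infty$ is
contact $(2\tau-\ord(f)+2)$-determined. For $c=1$, Kerner's result gives
$\tau+1$ if the characteristic is at least $\tau+3-\ord(f)$,
see~\cite[Section~1]{Gr}. Our main theorem needs no hypothesis on $K$.

\begin{theorem}\label{thm:main}
Let $f\in\m F$ with $\tau(f)<\infty$. Then $f$ is contact
$(\ell(f)+s(f)+1)$-determined. In particular, $f$ is contact
$(\tau(f)+1)$-determined.
\end{theorem}

We write $\ell=\ell(f)$, $s=s(f)$ and $r=\ell-s$. The proof is short
unless
\begin{equation}\label{eq:hard}
\m^{s+2}F\not\subseteq\m T,
\end{equation}
and the next two lemmas deal with this case. Note that \eqref{eq:hard}
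implies $\m^{s+1}M\neq0$, that is, $r\geq2$. The first lemma is a module
version of a familiar way of choosing coordinates in an Artinian algebra
whose Hilbert function ends in $1$'s, cf.~\cite{CJN}.

\begin{lemma}\label{lem:curve}
Assume \eqref{eq:hard}. There are coordinates $y=x_1,x_2,\dots,x_n$ of
$P$ and a basis of $F$ such that, with $I=(x_2,\dots,x_n)$ and
$J=I+(y^{r-1})$, the following hold for all $v\in F$.
\begin{itemize}
\item[i)] $y^sv\in T$ if and only if $v_1\in I+(y^r)$.
\item[ii)] $y^{s+1}v\in T$ if and only if $v_1\in J$. In this case
$\m^{s+1}v\subseteq T$.
\item[iii)] $\m^\ell F\subseteq\m T+Py^\ell e_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G_i=\m^iM/\m^{i+1}M$. If $G_i=x_lG_{i-1}$ for some $i\geq1$ and some
$l$, then $G_{i'}=x_lG_{i'-1}$ for all $i'\geq i$. So $H(i)=1$ with
$i\geq1$ forces $H(i')\leq1$ for all $i'\geq i$. By the definition of $s$,
and since $\ell\geq s+2$, it follows that $H(s+1)=1$. If $H(0)\geq2$, the
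same count gives $H(s)=1$.

By \eqref{eq:hard} and Nakayama's lemma, the space
$$ V=\m^{s+2}F\big/\big(\m^{s+3}F+\m(T\cap\m^{s+1}F)\big) $$
is nonzero. Multiplication by a variable induces a map $G_{s+1}\to V$.
After renumbering, there is a monomial $u$ of degree $s+2$, divisible by
$y=x_1$, with $ue_1\neq0$ in $V$. Choose it with the largest exponent of
$y$. Suppose that $u=yx_lu'$ with $l\geq2$. Then $yu'e_1$ is nonzero in
the one-dimensional space $G_{s+1}$, so $x_lu'e_1$ is a scalar multiple
of it there. Hence $y^2u'e_1\neq0$ in $V$, contrary to the choice of $u$.
Thus $u=y^{s+2}$, and $y^{s+1}e_1$ spans $G_{s+1}$. By the first
paragraph, $y^ie_1$ spans $G_i$ for all $i\geq s+1$.

Let $O=K[[y]]$, and let a bar denote classes in $M$. We have shown that
$\m^{s+1}M=Oy^{s+1}\bar e_1$ and $O\bar e_1\cong O/(y^\ell)$. As this is
an injective $O/(y^\ell)$-module, there is a decomposition
$$ M=O\bar e_1\oplus M' $$
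of $O$-modules. Since $y^{\ell-1}$ kills $\m M$, we have
$\m M\subseteq Oy\bar e_1\oplus M'$. For $l,j\geq2$ we may therefore
subtract an element of $yO$ from $x_l$, and an element of $Oe_1$ from
$e_j$, to arrange that $x_l\bar e_1\in M'$ and $\bar e_j\in M'$.

We claim that $\m^sM'\subseteq Oy^s\bar e_1$. If $H(0)\geq2$, then
$H(s)=1$, so even $\m^sM=Oy^s\bar e_1$. If $H(0)=1$, then
$\m M=Oy\bar e_1\oplus M'$, as both have codimension one, and so
$\m^sM'\subseteq\m^{s+1}M$. This proves the claim.

It follows that $y^sM'\subseteq M'\cap O\bar e_1=0$. In particular
$Iy^s\bar e_1=0$, and the claim gives $I\m^sM'=0$. Thus $\m^{s+1}M'=0$.
Now $\bar v-v_1(y,0,\dots,0)\bar e_1$ lies in the $P$-module generated by
$M'$, so it is killed by $y^s$ and by $\m^{s+1}$. This proves i) and ii).
Finally, $\m^{\ell-1}F\subseteq T+Py^{\ell-1}e_1$, and
$Iy^{\ell-1}e_1\subseteq y^{r-1}T\subseteq\m T$ by i). This proves iii).
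\end{proof}

We keep these coordinates. The next lemma contains the tangency to the
curve $V(I)$ that was mentioned in the introduction.

\begin{lemma}\label{lem:tangent}
Assume \eqref{eq:hard}. Then $f_j\in I+(y^r)$ for all $j$. Moreover,
there are $\varepsilon\in\{0,1\}$ and $L=\xi+U\in\g$ with
$Lf=y^\ell e_1$ such that
\begin{itemize}
\item[i)] $f_1\in I^2+\m^{r+1-\varepsilon}$ and $\xi(y)\in\m^\varepsilon$,
\item[ii)] $\xi(x_l)\in J$ and $U_{1j}\in J$ for all $l,j\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:curve}~i), every element of $T$ has its first component
in $I+(y^r)$. Applied to $f_je_1$, this gives the first assertion.
Applied also to $\partial f/\partial x_l$, it gives
$$ f_1\equiv a_0+\sum_{l\geq2}a_lx_l\pmod{I^2}
   \qquad\text{with }a_0,a_l\in y^rK[[y]]. $$
If $y^{r+1}$ divides $a_0$, then i) holds for $\varepsilon=0$ and any $L$
with $Lf=y^\ell e_1$. Otherwise take $\varepsilon=1$. Then $y^\ell e_1$ is
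a unit multiple of
$$ y^sa_0e_1=y^sf_1e_1-y^s(f_1-a_0)e_1. $$
The first term lies in $\Mat\cdot f$. The second lies in
$\m\,y^sIe_1\subseteq\m T$. So we can choose $L$ with $\xi\in\m\Der$, and
again i) holds.

For every $L'\in\g$ we have
$$ L(L'f)=[L,L']f+L'(y^\ell e_1)\in T+y^{\ell-1}F. $$
Hence $yL(T)\subseteq T$. Let $v=x_le_1$ or $v=e_j$, with $l,j\geq2$. Then
$y^sv\in T$, and therefore
$$ y^{s+1}L(v)=yL(y^sv)-s\,\xi(y)\,y^sv\in T. $$
By Lemma~\ref{lem:curve}~ii), the first component of $L(v)$ lies in $J$.
This component is $\xi(x_l)+x_lU_{11}$, resp.\ $U_{1j}$, which proves ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:ls} it suffices to prove the first statement. Put
$N=\ell+s+2=2s+r+2$. By Lemma~\ref{lem:ift} we need a submodule
$\h\subseteq\m^2\g$ with $\m^NF\subseteq\h f$ and $Q(\h)\subseteq\m\h f$.

If $\m^{s+2}F\subseteq\m T$, take $\h=\m^{s+2}\g$. Then
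$\h f=\m^{s+2}T\supseteq\m^NF$, and
$Q(\h)\subseteq\m^{2s+4}F\subseteq\m^{s+3}T$.

Now assume \eqref{eq:hard}. With the notation of the two lemmas, set
$$ \fa=\m^{s+2}J,\qquad \h=\fa\g+Py^{s+2}L,\qquad
   W=\h f=\fa T+Py^Ne_1. $$
As $r\geq2$, we have $\fa\subseteq\m^{s+3}$.

We first show that $\m^NF\subseteq W$. For $j\geq2$,
Lemma~\ref{lem:curve}~i) gives
$$ y^Ne_j=y^{s+3}y^{r-1}\cdot y^se_j\in\m\fa T. $$
Parts iii) and i) of the same lemma give
$$ I\m^{N-1}F=I\m^{s+1}\cdot\m^\ell F
   \subseteq I\m^{s+2}T+\m^{s+1}y^r\cdot y^sIe_1\subseteq\fa T. $$
Since $\m^N=(y^N)+I\m^{N-1}$ and $y^Ne_1\in W$, we get $\m^NF\subseteq W$.

By Lemma~\ref{lem:curve}~ii), the module $\m\fa T$ contains
$\m^{2s+4}J^2e_1$, and it contains $\m^{2s+4}Je_i$ for $i\geq2$. We have
also seen that $\m W$ contains $\m^{N+1}F$ and the $y^Ne_i$ with
$i\geq2$. So it remains to prove
\begin{equation}\label{eq:errors}
Q_1\subseteq\m^{2s+4}J^2+\m^{N+1},\qquad
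Q_i\subseteq\m^{2s+4}J+(y^N)\quad\text{for }i\geq2.
\end{equation}
All the ideals $\fx_l$ and $\fu_{ij}$ lie in
$\fa+(y^{s+2})\subseteq\m^{s+2}$. By Lemma~\ref{lem:tangent},
$$ \fx_1\subseteq\m^{s+2+\varepsilon},\qquad
   \fx_l\subseteq\fa\quad(l\geq2),\qquad
   \fu_{1j}\subseteq\fa\quad(j\geq2). $$
Each element of $Q_i$ is a convergent linear combination of products
that arise from a monomial $u$ of some $f_j$ by at least two operations
of the following kinds:
\begin{itemize}
\item replacing one of the factors $x_l$ of $u$ by an element of $\fx_l$;
\item multiplying by an element of $\fu_{ij}$. This is done at most once,
and it must be done if $j\neq i$.
\end{itemize}
Every operation contributes a factor $\m^{s+2}$. In addition, each factor
$x_l$ of $u$ with $l\geq2$ contributes a factor $J$, whether or not it is
replaced. So does every other operation that uses an element of $\fa$.

Let $i\geq2$. If $u\in I$, the product lies in $\m^{2s+4}J$. Otherwise
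$u=y^d$ with $d\geq r$. Modulo $\m^{2s+4}J$ we may then assume that all
operations use multiples of $y^{s+2}$. The product is then divisible by
$y^{r+2(s+1)}=y^N$.

Let $i=1$ and $j\geq2$. Here the product has a factor from
$\fu_{1j}\subseteq\fa$. If $u\in I$, it lies in $\m^{2s+4}J^2$. If
$u=y^d$ with $d\geq r$, its order is at least $r+(s+3)+(s+1)>N$.

Finally let $i=j=1$. If $u\in I^2$, the product lies in $\m^{2s+4}J^2$.
Otherwise $u$ has degree at least $r+1-\varepsilon$. Each operation
raises the order by at least $s+1+\varepsilon$, so the product has order
at least $N+1+\varepsilon$.

This proves \eqref{eq:errors}, and with it the theorem.
\end{proof}

\begin{corollary}
Let $P/(f_1,\dots,f_c)$ be an isolated complete intersection singularity
of codimension $c$ with Tjurina number $\tau<\infty$. If
$g_i-f_i\in\m^{\tau+2}$ for all $i$, then
$P/(g_1,\dots,g_c)\cong P/(f_1,\dots,f_c)$ as $K$-algebras.\qed
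\end{corollary}

\begin{example}
If $\tau\geq1$ and $\tau+1\neq0$ in $K$, then $x^{\tau+1}\in K[[x]]$ has
Tjurina number $\tau$ and is not contact $\tau$-determined. So
Theorem~\ref{thm:main} is sharp over every field.
\end{example}

\begin{example}\label{ex:AS}
In characteristic zero, $f$ is even $(\ell(f)+1)$-determined. In
characteristic $p$ the summand $s(f)$ cannot be dropped. Let
$K=\mathbb F_p$, let $i\geq2$ be prime to $p$, put $q=(p-1)i$, and let
$$ f=z^p-y^qz,\qquad g=f+y^{pi}. $$
Then $f=\prod_{\lambda\in\mathbb F_p}(z-\lambda y^i)$. If $g$ were also a
product of $p$ nonunits, then by Weierstrass preparation it would have a
root $z\in\mathbb F_p[[y]]$. But $z/y^i$ would be a root of $Z^p-Z+1$ in
$\mathbb F_p((y))$, and there is none. So $f$ and $g$ are not contact
equivalent, and $f$ is not $(pi-1)$-determined.

Here $T=(z^p,y^q,y^{q-1}z)$ and $\ell(f)=q+p-2$. For $p=2$ we get
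$\ell(f)=i$, $s(f)=i-1$ and $\tau(f)=2i-1$, so both bounds in
Theorem~\ref{thm:main} are attained. For $p=2$ and $i=3$, the series $f$
is the example from~\cite{BGM} mentioned in the introduction.
\end{example}

\section{Bounds depending on the characteristic}\label{sect:p}

From now on $K$ has characteristic $p>0$. For $a\geq1$ put
$\g_a=\m^{a+1}\Der\oplus\m^a\Mat$. The operators in $\g_a$ raise the
order by at least $a$.

Suppose that $c=1$ and $\m^{k+2}\subseteq\g_1f$. Then $f$ is contact
$(2k+2-\ord(f))$-determined by~\cite{BGM}. It is $(k+1)$-determined if
$p\geq k+3-\ord(f)$ by~\cite{Ke}, see~\cite[Section~1]{Gr}.
Theorem~\ref{thm:p} contains both statements. Truncated exponentials,
which we use in its proof, also appear in the work of Boix, Greuel and
Kerner~\cite{BGK},~\cite{Ke}.

\begin{lemma}\label{lem:exp}
Let $L=\xi+U\in\g_a$ and $\Exp_L=\sum_{i<p}L^i/i!$. There is a contact
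transformation $\gamma_L$, which is a right transformation if $U=0$, with
$$ \gamma_L(v)\equiv\Exp_L(v)\pmod{\m^{d+pa}F}
   \qquad\text{for all }d\geq0\text{ and }v\in\m^dF. $$
\end{lemma}

\begin{proof}
Define an automorphism $\varphi$ of $P$ by $\varphi(x_l)=\Exp_\xi(x_l)$,
and put $\gamma_L(v)=\sum_j\varphi(v_j)\Exp_L(e_j)$. By the Leibniz rule,
$$ \Exp_\xi(x_l)\Exp_L(v)-\Exp_L(x_lv)
   =\sum_{\substack{i,j<p\\ i+j\geq p}}\frac{\xi^i(x_l)\,L^j(v)}{i!\,j!}, $$
which has order at least $\ord(v)+1+pa$. The congruence follows for
$v=x^\alpha e_j$ by induction on $|\alpha|$, and in general by linearity
and continuity.
\end{proof}

\begin{theorem}\label{thm:p}
Let $0\neq f\in\m F$, let $k\geq0$, and set
$$ d=k+1+\left\lfloor\frac{k+1-\ord(f)}{p-1}\right\rfloor. $$
If $\m^{k+2}F\subseteq\g_1f$, then $f$ is contact $d$-determined. If
$\m^{k+2}F\subseteq\m^2\Der f$, then $f$ is right $d$-determined.
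\end{theorem}

\begin{proof}
As $\g_1f\subseteq\m^{\ord(f)+1}F$, either hypothesis gives
$k+1\geq\ord(f)$, so $d-k\geq1$. Let $a\geq d-k$. Then
$(p-1)a>k+1-\ord(f)$, that is, $\ord(f)+pa\geq k+a+2$.

Suppose that $g-f\in\m^{k+a+1}F$. By hypothesis $g-f=Lf$ for some
$L\in\g_a$, and in the second case we can take $L\in\Der$. For $i\geq2$
we have $L^if=L^{i-1}(g-f)\in\m^{k+a+2}F$. So Lemma~\ref{lem:exp} gives
$\gamma_L(f)\equiv g$, and hence $\gamma_L^{-1}(g)\equiv f$, modulo
$\m^{k+a+2}F$. We start with $a=d-k$ and repeat this step for
$a+1,a+2,\dots$. Since $\gamma_L^{-1}-\mathrm{id}$ raises the order by at
least $a$, the composites converge to a transformation taking $g$ to $f$.
\end{proof}

For the series of Example~\ref{ex:AS} and $k=\ell(f)$ we obtain
$d=pi+p-2$, while no bound below $pi$ is valid. So the coefficient
$p/(p-1)$ of $k$ cannot be lowered. For right equivalence this
coefficient persists when the bound is expressed through $\mu$.

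\begin{corollary}\label{cor:mu}
Let $f\in\m^2\subseteq P$ with $\mu=\mu(f)<\infty$. Then $f$ is right
$D$-determined for
$$ D=\max\left\{\mu+1,\left\lfloor\frac{p\mu}{p-1}\right\rfloor\right\}. $$
\end{corollary}

\begin{proof}
The embedding dimension of $P/j(f)$ is the corank of the Hessian matrix
of $f$ at the origin. If it is at least $2$, then
$\m^{\mu-1}\subseteq j(f)$, and we apply Theorem~\ref{thm:p} with
$k=\mu-1$. If it is $0$, then $\mu=1$, and we apply the theorem with
$k=1$.

In corank $1$ we reduce to one variable by the usual splitting argument.
In suitable linear coordinates the quadratic part of $f$ is
$q(x_2,\dots,x_n)+\lambda x_1^2$, and the partial derivatives of $q$
generate $I=(x_2,\dots,x_n)$. Consider a series $q+g_0(x_1)+h$ with
$h\in I\cap\m^\nu$ and $\nu\geq3$. Write
$h=\sum_{l\geq2}b_l\,\partial q/\partial x_l$ with $b_l\in\m^{\nu-1}$.
The substitution $x_l\mapsto x_l-b_l$ for $l\geq2$ takes the series into
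$q+g_0+\m^{\nu+1}$. By iteration, the series is right equivalent to some
$q+g_1(x_1)$ with $g_1\equiv g_0$ modulo $x_1^{\nu+1}$. This shows that
$f$ is right equivalent to some $q+g(x_1)$, and also that $q+g$ is right
$D$-determined if $g$ is.

Now $j(g)=(x_1^\mu)$, so either $\ord(g)=\mu+1$ or $p$ divides $\ord(g)$.
Theorem~\ref{thm:p} with $k=\mu$ gives $d=\mu+1$ in the first case and
$d\leq\mu+\lfloor\mu/(p-1)\rfloor$ in the second.
\end{proof}

\begin{example}
Over $\mathbb F_p$, the bound $D$ is attained for every $\mu\geq1$ with
$p\nmid\mu+1$. One variable suffices, a case which Nguyen~\cite{Ng}
analyzed over algebraically closed fields. If $D=\mu+1$, take
$x^{\mu+1}$. Otherwise $\mu\geq p$, and we take
$$ f=x^p-\frac{x^{\mu+1}}{\mu+1}. $$
An automorphism $\varphi$ with $\varphi(f)=f+x^D$ must have the form
$\varphi(x)=x+\lambda x^a+\cdots$ with $\lambda\neq0$ and $a\geq2$. Then
$$ \varphi(f)-f=(\lambda^px^{pa}+\cdots)-(\lambda x^{\mu+a}+\cdots). $$
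The order of this series is $pa<D$ if $(p-1)a<\mu$, and it is $\mu+a>D$
if $(p-1)a>\mu$. If $(p-1)a=\mu$, it exceeds $D$ because
$\lambda^p=\lambda$. So there is no such $\varphi$. If $p-1$ does not
divide $\mu$, the argument works over every field of characteristic $p$.
\end{example}

\section{The Mather--Yau theorem for higher Tjurina algebras}\label{sect:MY}

Let $c=1$, and put $\ft_k(f)=(f)+\m^kj(f)$. For a unit $u$ and an
automorphism $\varphi$ we have $\ft_k(u\varphi(f))=\varphi(\ft_k(f))$, so
the algebra $P/\ft_k(f)$ is a contact invariant. Mather and
Yau~\cite{MY} proved that $P/\ft_0(f)$ determines an isolated complex
hypersurface singularity. This fails in characteristic $p$. Greuel and
Pham~\cite[Theorem 2.2 and Corollary 2.3]{GP17} showed that, over an
algebraically closed field, $P/\ft_k(f)$ determines $f$ if
$$ k\geq2+2\,(\tau(f)+1-\ord(f)). $$
We replace the factor $2$ by $1/(p-1)$, over any field of characteristic
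$p$. Recall that $\ell(f)\leq\tau(f)$.

\begin{theorem}\label{thm:MY}
Let $f\in\m^2$ with $\tau(f)<\infty$, and let
$$ k\geq2+\left\lfloor\frac{\ell(f)+1-\ord(f)}{p-1}\right\rfloor. $$
If $g\in P$ and the $K$-algebras $P/\ft_k(g)$ and $P/\ft_k(f)$ are
isomorphic, then $f$ and $g$ are contact equivalent.
\end{theorem}

\begin{proof}
Put $\ell=\ell(f)$, $o=\ord(f)$ and $\ft=\ft_k(f)$. From
$\m^\ell\subseteq(f)+j(f)\subseteq\m^{o-1}$ we get $k\geq2$ and
$\m^{\ell+k}\subseteq\ft\subseteq\m^o$. The hypothesis on $k$ says that
\begin{equation}\label{eq:k}
o+p(k-1)\geq\ell+k+1.
\end{equation}
As $\ft\subseteq\m^2$, the given isomorphism lifts to an automorphism of
$P$. So we may assume that $\ft_k(g)=\ft$. Then $g$ has order $o$ and
lies in $(f)+\m^{o+1}$. After multiplying $g$ by a constant we have
$g-f\in\m^{o+1}$.

Suppose that $\ft_k(g)=\ft$ and that $h=g-f\in\m^\nu$, where
$o<\nu\leq\ell+k$. We construct a series $g'$, contact equivalent to $g$,
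with $\ft_k(g')=\ft$ and $g'-f\in\m^{\nu+1}$.

Since $h\in\ft$, we can write $h=bf+\xi f$ with $\xi\in\m^k\Der$.
Comparing orders shows that $b\in\m$. The ideal $\ft$ is generated by $f$
and the elements $\eta f$ with $\eta\in\m^k\Der$. We have $\xi f\in\ft$,
and since $\eta g\in\ft_k(g)=\ft$ we also have
$$ \xi(\eta f)=[\xi,\eta]f+\eta g-\eta\big((1+b)f\big)\in\ft. $$
Thus $\xi(\ft)\subseteq\ft$. Let $\gamma=\gamma_\xi$ be the automorphism
of $P$ from Lemma~\ref{lem:exp}, with $a=k-1$. By \eqref{eq:k}, the maps
$\gamma$ and $\Exp_\xi$ agree on $\ft$ modulo $\m^{\ell+k+1}$. Hence
$\gamma(\ft)\subseteq\ft$, and equality holds because the two ideals have
the same finite colength.

From $\xi f=h-bf$ we get $\xi^if\in\m f+\m^{\nu+1}$ for all $i\geq2$.
So for some $u\in1+\m$,
$$ \gamma(f)\equiv uf+h\equiv ug\pmod{\m^{\nu+1}}. $$
The series $g'=\gamma^{-1}(ug)$ has the required properties.

After finitely many such steps, $g-f\in\m^{\ell+k}$. As
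$\m^{\ell+2}\subseteq\g_1f$, Theorem~\ref{thm:p} shows that $f$ is contact
$(\ell+k-1)$-determined. This finishes the proof.
\end{proof}

\begin{remark}
The bound in Theorem~\ref{thm:MY} is sharp for every prime $p$. For the
series $f$ of Example~\ref{ex:AS} it reads $k\geq i+1$. The series
$g=f+y^{pi}$ satisfies $j(g)=j(f)$ and $g-f\in\m^ij(f)$, so
$\ft_i(g)=\ft_i(f)$. But $f$ and $g$ are not contact equivalent over
$\mathbb F_p$.
\end{remark}

\end{document}
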